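\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ocal}{\mathcal{O}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\title{Calabi-Yau covers in Picard rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Verni's theorem that a Calabi-Yau rational cover of a hyper-K\"ahler fourfold with \(b_2=23\) and Picard rank one has no nontrivial deck transformation. Such a transformation would have only isolated fixed points: \(324\) of them by the topological Lefschetz formula, and at most \(48\) by the holomorphic one. For Galois covers, a separate elementary argument works in all dimensions and for any \(b_2\).
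\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a \textit{Calabi-Yau (CY) manifold} we mean a smooth complex projective variety whose canonical bundle is trivial. This note is about the symmetries of rational maps between such manifolds. We use the terminology of \cite{Ver25}.

\begin{df}
A \textit{CY rational cover} of a variety \(X\) is a dominant rational map \(\phi\colon Y\dashrightarrow X\) from a CY manifold of the same dimension. Its \textit{deck transformations} are the elements of
\[\Bir(\phi):=\{g\in\Bir(Y) : \phi\circ g=\phi\}.\]
They correspond to the automorphisms of the finite extension \(\C(Y)/\C(X)\), so they form a finite group. If this extension is Galois, that is, if \(|\Bir(\phi)|=\deg\phi\), we call \(\phi\) a \textit{CY Galois cover}.
\end{df}

\subsection{Motivation}

The Hilbert square of a projective K3 surface \(S\) has the CY Galois cover \(S\times S\dashrightarrow S^{[2]}\). It has \(b_2=23\) and Picard rank at least two. Prompted by a question of Laza, Verni showed in \cite{Ver25} that for fourfolds with \(b_2=23\) and Picard rank one, CY rational covers \(Y\dashrightarrow X\) have no symmetries at all.

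Verni first proves that \(Y\) is hyper-K\"ahler and that a deck transformation \(g\) acts trivially on \(H^*(Y,\Q)\). The passage from there to \(g=\id\) is a theorem of Jiang and Liu \cite{JL23}. Even for \(b_2=23\), where its last step can be omitted, their proof requires a crepant partial resolution of \(Y/\langle g\rangle\), the Betti numbers of that orbifold, and the orbifold Salamon relation of Fu and Menet \cite{FM21}. Another route is now available: by the preprint \cite{FWZ26}, \(Y\) is of K3\(^{[2]}\)-type, and then \cite{Bea83b, HT13} apply. That classification is a considerably deeper result.

Our point is that none of this is needed, because \(g\) \textit{cannot fix a surface pointwise}. A fixed surface would be K3 or abelian, and its \(H^2\) would be too small to contain the transcendental cohomology of \(X\) together with an ample class. The same observation shows that \(Y\) is hyper-K\"ahler. What remains is a count of isolated fixed points on \(Y\) itself.

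\subsection{Main results}

The first result is the one we set out to reprove.

\begin{thm}[{\cite[Theorem 1.14]{Ver25}}]\label{thm_main}
Let \(X\) be a hyper-K\"ahler fourfold with \(b_2(X)=23\) and \(\rho_X=1\). Every CY rational cover \(\phi\colon Y\dashrightarrow X\) satisfies
\[\Bir(\phi)=\{\id\}.\]
Consequently, every CY Galois cover of \(X\) is an isomorphism.
\end{thm}

Apart from textbook material, the proof uses only the Beauville-Bogomolov decomposition and Guan's bound \(b_2\leq 23\), both of which are also used in \cite{Ver25}.

The reduction to a cohomologically trivial automorphism follows Verni's plan, although we pull back classes along \(\phi\) only in degree two. Comparing the two Lefschetz formulas is a classical method for K3 surfaces, see \cite{Muk88} and \cite[Chapter 15]{Huy16}. On fourfolds with \(b_2=23\), Lefschetz formulas with contributions from fixed surfaces were applied to involutions by Beauville \cite{Bea11} and Camere \cite{Cam12}. The description of the fixed locus and the topological formula also appear in \cite{JL23}. The idea of constraining a symplectic subvariety by restricting degree two cohomology to it is found in \cite{SV14, Vb15}.

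The last assertion of Theorem \ref{thm_main} has an independent proof, which needs neither the dimension nor the Betti number.

\begin{thm}\label{thm_galois}
Let \(X\) be a simply connected CY manifold with \(\rho_X=1\), for instance a hyper-K\"ahler manifold of Picard rank one and any dimension. Then every CY Galois cover of \(X\) is an isomorphism.
\end{thm}

The closest earlier statement is \cite[Theorem 1.20]{Ver25}, on the negativity of the branch divisor. It assumes that \(X\) is hyper-K\"ahler and that the Galois group acts biregularly, and it relies on Zariski decompositions.

\begin{cor}\label{cor_galois_like}
For \(X\) as in Theorem \ref{thm_galois}, no CY Galois cover of \(X\) factors through a dominant rational map \(X'\dashrightarrow X\) of finite degree greater than one.
\end{cor}

This treats at once the two Voisin maps attached to a very general cubic fourfold, whose targets are the variety of lines and the LLSvS eightfold. It thus recovers \cite[Corollaries 1.16 and 5.2]{Ver25}.

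\begin{rmk}\label{rmk_dimension}
The hypothesis \(\dim X=4\) is not displayed in the statement of \cite[Theorem 1.14]{Ver25}. However, Section 1.3 of that paper announces it as a result in dimension four, and its proof assumes this from the first line. Theorem \ref{thm_main} is therefore the full statement proved there. If one reads the statement with no restriction on the dimension, its assertion on Galois covers is contained in Theorem \ref{thm_galois}. The equality \(\Bir(\phi)=\{\id\}\) for non-Galois covers in dimension greater than four is proved neither in \cite{Ver25} nor here.
\end{rmk}

\subsection{Overview}

Section \ref{sec_hodge} contains the Hodge-theoretic observation on which Theorem \ref{thm_main} rests. We apply it to the factors of an \'etale cover of \(Y\) in Section \ref{sec_cover}, and to the fixed locus of a deck transformation in Section \ref{sec_fixed}. Theorem \ref{thm_galois} is proved in Section \ref{sec_galois}.

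\subsection{Conventions}

Varieties are irreducible and defined over \(\C\), and \(\rho_M\) is the rank of the N\'eron-Severi group \(\NS(M)\). A \textit{hyper-K\"ahler} manifold is a simply connected smooth projective variety whose space of holomorphic \(2\)-forms is spanned by a symplectic form. All its holomorphic forms are then linear combinations of powers of that form \cite{Bea83a}. A \textit{strict} CY manifold is a simply connected CY manifold of dimension \(n\geq 3\) with \(h^{p,0}=0\) for \(0<p<n\). Note that a simply connected smooth projective variety with \(\rho=1\) has Picard group \(\Z\).

\section{Proof of Theorem \ref{thm_main}}

We start with two standard facts, valid in any dimension.

\begin{lem}\label{lem_standard}
Let \(\phi\colon Y\dashrightarrow X\) be a CY rational cover of a CY manifold, and let \(V\subset Y\) be its domain of definition.
\begin{enumerate}
\item The complement of \(V\) has codimension at least two, and \(\phi\) is \'etale on \(V\).
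\item If \(\phi\) is birational and \(\Pic(X)\simeq\Z\), then \(\phi\) is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first claim holds because \(Y\) is smooth and \(X\) is projective. The pull-back of a holomorphic volume form on \(X\) therefore extends to a nonzero section of \(K_Y\simeq\Ocal_Y\), which vanishes nowhere.

(2) By (1), both \(\phi\) and \(\phi^{-1}\) are open immersions on their domains, so \(\phi\) is an isomorphism in codimension one. It thus identifies the Picard groups, and the spaces of sections of corresponding line bundles. Of the two generators of the Picard group, only the ample one has a positive power with a nonzero section. Hence the ample generators correspond, and \(\phi\) is induced by an isomorphism of their section rings.
\end{proof}

For the rest of this section, \(\phi\colon Y\dashrightarrow X\) is as in Theorem \ref{thm_main}.

\subsection{A lower bound on Hodge numbers}\label{sec_hodge}

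Since \(Y\setminus V\) has codimension at least two, restriction identifies \(H^2(Y,\Q)\) with \(H^2(V,\Q)\). This defines the usual morphism of Hodge structures
\[\phi^*\colon H^2(X,\Q)\rightarrow H^2(Y,\Q).\]
It takes the symplectic form \(\sigma_X\) to a nonzero holomorphic \(2\)-form \(\sigma\) on \(Y\).

Write \(H^2(X,\Q)=\Q h\oplus T\), where \(h\) is ample and \(T\) is the primitive cohomology. The Hodge numbers of \(T\) are \((1,20,1)\). As \(\rho_X=1\), it contains no nonzero rational class of type \((1,1)\).

\begin{lem}\label{lem_key}
Let \(u\colon M\rightarrow Y\) be a morphism from a smooth projective variety, with \(u^*\sigma\neq 0\). Then \(u^*\phi^*\) induces an injection
\[T\hookrightarrow H^2(M,\Q)/\NS(M)_\Q .\]
In particular, \(M\) is neither a K3 surface nor an abelian variety of dimension at most four.
\end{lem}

\begin{proof}
The kernel is a Hodge substructure of \(T\) whose complexification does not contain \(\sigma_X\). It is therefore purely of type \((1,1)\), hence zero. Comparing \((1,1)\)-parts gives
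\[h^{1,1}(M)\geq 20+\rho_M\geq 21.\]
But \(h^{1,1}=20\) for a K3 surface, and \(h^{1,1}=d^2\) for an abelian variety of dimension \(d\).
\end{proof}

\subsection{The cohomology of the cover}\label{sec_cover}

\begin{prop}\label{prop_HK}
The fourfold \(Y\) is hyper-K\"ahler, with symplectic form \(\sigma\).
\end{prop}

\begin{proof}
By the Beauville-Bogomolov theorem \cite{Bea83a}, there is a finite \'etale cover \(p\colon Y'\rightarrow Y\) such that \(Y'\) is a product of one abelian variety (possibly a point), strict CY manifolds and hyper-K\"ahler manifolds. Only the abelian factor can carry nonzero holomorphic \(1\)-forms. By the K\"unneth formula, \(p^*\sigma\) is then a sum of \(2\)-forms pulled back from the factors, so it has nonzero restriction to some factor \(M\). This factor is not strict CY, and by Lemma \ref{lem_key} it is neither abelian nor K3. Hence it is a hyper-K\"ahler fourfold, and \(Y'=M\).

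The holomorphic forms on \(Y'\) are thus spanned by \(1\), \(p^*\sigma\) and \(p^*\sigma^2\), all of which come from \(Y\). So \(\chi(\Ocal_Y)=\chi(\Ocal_{Y'})=3\). Since \(\chi(\Ocal_{Y'})=\deg(p)\,\chi(\Ocal_Y)\), the map \(p\) is an isomorphism.
\end{proof}

\begin{prop}\label{prop_cohomology}
We have \(\rho_Y=1\) and
\[H^2(Y,\Q)=\NS(Y)_\Q\oplus\phi^*T,\qquad H^4(Y,\Q)=\Sym^2H^2(Y,\Q).\]
The Betti numbers of \(Y\) are \(1,0,23,0,276,0,23,0,1\).
\end{prop}

\begin{proof}
Write \(b_i=b_i(Y)\). Lemma \ref{lem_key} with \(u=\id\) embeds \(\NS(Y)_\Q\oplus T\) in \(H^2(Y,\Q)\), so \(b_2\geq 22+\rho_Y\geq 23\).

We now recall Guan's argument \cite{Gua01}. Every hyper-K\"ahler fourfold satisfies Salamon's relation \(b_3+b_4=46+10b_2\) \cite{Sal96}, and its cup product \(\Sym^2H^2\rightarrow H^4\) is injective by a theorem of Verbitsky \cite{Bog96}. If \(c\) is the dimension of the cokernel, then
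\[0\leq b_3+c=46+10b_2-\frac{b_2(b_2+1)}{2}=\frac{(23-b_2)(b_2+4)}{2}.\]
It follows that \(b_2=23\), \(\rho_Y=1\) and \(b_3=c=0\). Simple connectedness and Poincar\'e duality give the other Betti numbers.
\end{proof}

\subsection{Counting fixed points}\label{sec_fixed}

We use the Lefschetz formulas in their simplest form \cite[Chapter 3, Section 4]{GH78}. Let \(g\) be an automorphism of a compact complex manifold \(Y\) such that \(1\) is not an eigenvalue of \(dg_y\) at any fixed point \(y\). Then
\begin{align}
\sum_i(-1)^i\tr\bigl(g^*\mid H^i(Y,\Q)\bigr)&=|\Fix(g)|,\label{eq_top}\\
\sum_i(-1)^i\tr\bigl(g^*\mid H^i(Y,\Ocal_Y)\bigr)&=\sum_{y\in\Fix(g)}\frac{1}{\det(1-dg_y)}.\label{eq_hol}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Suppose that \(g\in\Bir(\phi)\) is not the identity. It has finite order. As \(\Pic(Y)\simeq\Z\), it is an automorphism by Lemma \ref{lem_standard}(2), and it fixes the ample generator. Since \(\phi\circ g=\phi\), it also fixes \(\sigma\) and every class in \(\phi^*T\). By Proposition \ref{prop_cohomology} and Poincar\'e duality, \(g\) acts trivially on \(H^*(Y,\Q)\), and hence on \(H^*(Y,\Ocal_Y)\).

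Being of finite order, \(g\) can be linearized near each fixed point \(y\). So \(\Fix(g)\) is smooth, with tangent space \(\ker(1-dg_y)\) at \(y\). The map \(dg_y\) is diagonalizable and symplectic, so \(\sigma\) pairs its \(\lambda\)-eigenspace perfectly with its \(\lambda^{-1}\)-eigenspace. Taking \(\lambda=1\), we see that \(\sigma\) is nondegenerate on \(\Fix(g)\). A component of positive dimension would thus be a smooth projective surface on which \(\sigma\) vanishes nowhere. Such a surface is K3 or abelian, which Lemma \ref{lem_key} forbids.

Therefore \(\Fix(g)\) is finite. At a fixed point \(y\), the eigenvalues of \(dg_y\) are roots of unity \(\lambda,\lambda^{-1},\mu,\mu^{-1}\) different from \(1\), and so
\[0<\det(1-dg_y)=|1-\lambda|^2\,|1-\mu|^2\leq 16.\]
The left side of \eqref{eq_hol} is \(\chi(\Ocal_Y)=3\), whence
\[|\Fix(g)|\leq 3\cdot 16=48.\]
On the other hand, \eqref{eq_top} gives
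\[|\Fix(g)|=1+23+276+23+1=324.\]
This contradiction shows that \(\Bir(\phi)=\{\id\}\).

If \(\phi\) is Galois, then \(\deg\phi=|\Bir(\phi)|=1\), and \(\phi\) is an isomorphism by Lemma \ref{lem_standard}(2).
\end{proof}

\section{Galois covers in arbitrary dimension}\label{sec_galois}

From the previous section we need only Lemma \ref{lem_standard}.

\begin{proof}[Proof of Theorem \ref{thm_galois}]
Let \(\phi\colon Y\dashrightarrow X\) be a CY Galois cover with domain of definition \(V\). By Lemma \ref{lem_standard}(1), \(\phi\) is \'etale on \(V\), so \(U:=\phi(V)\) is open in \(X\).

Suppose that \(X\setminus U\) contains a prime divisor \(D\). Since \(\rho_X=1\), this divisor is ample, so \(X\setminus D\) is affine and has a nonconstant regular function. Its pull-back is a nonconstant regular function on \(V\). This is impossible, because \(Y\setminus V\) has codimension at least two and the function would extend to \(Y\). Hence \(X\setminus U\) has codimension at least two, and \(U\) is simply connected because \(X\) is.

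Let \(\pi\colon N\rightarrow X\) be the normalization of \(X\) in \(\C(Y)\). It is finite of degree \(\deg\phi\). The Galois group acts on \(N\) by automorphisms over \(X\), transitively on each fiber. As \(V\) is normal, \(\phi|_V\) lifts to a morphism \(V\rightarrow N\). This lift is birational and quasi-finite, hence an open immersion by Zariski's Main Theorem.

Every fiber of \(\pi\) over \(U\) therefore contains a point of \(V\), where \(\pi\) is \'etale. By transitivity, \(\pi\) is \'etale at all points of that fiber. So \(\pi^{-1}(U)\rightarrow U\) is a connected finite \'etale cover of a simply connected variety, and \(\deg\phi=1\). Lemma \ref{lem_standard}(2) now shows that \(\phi\) is an isomorphism.
\end{proof}

Corollary \ref{cor_galois_like} follows, since degrees multiply under composition.

\begin{thebibliography}{FWZ26}

\bibitem[Bea83a]{Bea83a}
A.~Beauville, \textit{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983), 755--782.

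\bibitem[Bea83b]{Bea83b}
A.~Beauville, \textit{Some remarks on K\"ahler manifolds with \(c_1=0\)}, in: Classification of algebraic and analytic manifolds (Katata, 1982), Progr. Math. 39, Birkh\"auser, 1983, 1--26.

\bibitem[Bea11]{Bea11}
A.~Beauville, \textit{Antisymplectic involutions of holomorphic symplectic manifolds}, J. Topol. 4 (2011), 300--304.

\bibitem[Bog96]{Bog96}
F.~Bogomolov, \textit{On the cohomology ring of a simple hyperk\"ahler manifold (on the results of Verbitsky)}, Geom. Funct. Anal. 6 (1996), 612--618.

\bibitem[Cam12]{Cam12}
C.~Camere, \textit{Symplectic involutions of holomorphic symplectic four-folds}, Bull. Lond. Math. Soc. 44 (2012), 687--702.

\bibitem[FM21]{FM21}
L.~Fu and G.~Menet, \textit{On the Betti numbers of compact holomorphic symplectic orbifolds of dimension four}, Math. Z. 299 (2021), 203--231.

\bibitem[FWZ26]{FWZ26}
J.~Fu, S.~Wang and Z.~Zheng, \textit{Hyperk\"ahler fourfolds with \(b_2=23\) are of \(K3^{[2]}\) type}, arXiv:2612.04197.

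\bibitem[GH78]{GH78}
P.~Griffiths and J.~Harris, \textit{Principles of algebraic geometry}, Wiley, 1978.

\bibitem[Gua01]{Gua01}
D.~Guan, \textit{On the Betti numbers of irreducible compact hyperk\"ahler manifolds of complex dimension four}, Math. Res. Lett. 8 (2001), 663--669.

\bibitem[HT13]{HT13}
B.~Hassett and Y.~Tschinkel, \textit{Hodge theory and Lagrangian planes on generalized Kummer fourfolds}, Moscow Math. J. 13 (2013), 33--56.

\bibitem[Huy16]{Huy16}
D.~Huybrechts, \textit{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[JL23]{JL23}
C.~Jiang and W.~Liu, \textit{On numerically trivial automorphisms of compact hyperk\"ahler manifolds of dimension 4}, arXiv:2308.03394.

\bibitem[Muk88]{Muk88}
S.~Mukai, \textit{Finite groups of automorphisms of K3 surfaces and the Mathieu group}, Invent. Math. 94 (1988), 183--221.

\bibitem[Sal96]{Sal96}
S.~Salamon, \textit{On the cohomology of K\"ahler and hyper-K\"ahler manifolds}, Topology 35 (1996), 137--155.

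\bibitem[SV14]{SV14}
A.~Soldatenkov and M.~Verbitsky, \textit{\(k\)-symplectic structures and absolutely trianalytic subvarieties in hyperk\"ahler manifolds}, arXiv:1409.1100.

\bibitem[Vb15]{Vb15}
M.~Verbitsky, \textit{Transcendental Hodge algebra}, arXiv:1512.01011.

\bibitem[Ver25]{Ver25}
M.~Verni, \textit{Galois covers of Calabi-Yau manifolds}, arXiv:2507.14359.

\end{thebibliography}

\end{document}
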